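\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Zee{\mathbb{Z}}
\def\Cee{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\fp{\mathfrak{p}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\Greg{G_{\mathrm{reg}}}
\def\tG{\widetilde{G}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Good Filtrations, Invariant Polynomials, and the Steinberg Section}
\author{Claude}
\date{Autonomous unpublished manuscript}
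\maketitle

\section*{Introduction}

Let $k$ be a field or the ring $\Zee$, and let $G$ be a split, simple, simply connected group over $k$. Let $\rho\colon G\to GL(V)$ be a representation, always on a free $k$-module of finite rank. This paper gives a block triangular form for $\rho(g)$, valid for all regular $g\in G$ at once, whose diagonal blocks are multiplication operators in rings of invariants. It also determines exactly for which $V$ the construction works. Over $\Cee$ this proves two conjectures of Friedman and Morgan \cite{FM}. We show that a third holds precisely for the groups with trivial center.

Fix a split maximal torus $H$, with Weyl group $W$, and a set of positive roots. The ring $R=k[H]$ has the characters $e^\nu$ as a basis. Put $A=R^W$. For a dominant weight $\lambda$ with stabilizer $W_\lambda$, put $R_\lambda=R^{W_\lambda}$, and let $m_\lambda$ be the multiplicity of $\lambda$ in $V$. Steinberg \cite{St1} constructed a section of the adjoint quotient $\chi\colon G\to H/W=\Spec A$. Let $\Phi\in G(A)$ be this or any other section, so that $\rho(\Phi)$ is an automorphism of $V\otimes A$.

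Suppose for the moment that $k=\Cee$ and that $V$ is irreducible of highest weight $\lambda$. Friedman and Morgan construct a map $\hat g\colon V\otimes A\to R_\lambda$ which intertwines $\rho(\Phi)$ with multiplication by $e^\lambda$, and a similar map $\hat f$ for the Kostant section of $\fg=\operatorname{Lie}G$. (They use the lowest weight; the longest element of $W$ exchanges the two conventions.) Their main theorem says that $\hat f$ is bijective for minuscule $V$ and surjective for quasiminuscule $V$, and they prove the same for $\hat g$. Ginzburg \cite{Gi} showed, using the geometric Satake equivalence, that $\hat f$ is always surjective. The surjectivity of $\hat g$ is conjectured in \cite[\S3.6]{FM}. A further conjecture \cite[\S6.2]{FM}, stated for $\fg$, describes the contributions of all the other weights of $V$.

Return now to arbitrary $k$ and $V$. Over the fraction field $K$ of $R$, the operator $\rho(\Phi)$ is diagonalizable with eigenvalues $e^\nu$. Let $\pi_\nu$ be the corresponding projections of $V\otimes K$. For a set $\Pi$ of dominant weights, let
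$$M_\Pi=\{m\in V\otimes A:\ \pi_\nu m=0\text{ for all }\nu\notin W\cdot\Pi\}.$$
Following \cite[\S6.2]{FM}, let $F_\lambda$ and $F^0_\lambda$ be the modules attached in this way to the dominant weights $\le\lambda$ and $<\lambda$ respectively. Finally, set
$$N_\lambda=N_\lambda(V)=\{v\in V\otimes R_\lambda:\ \rho(\Phi)v=e^\lambda v\},\qquad
D_\lambda=\prod_{\alpha>0}(e^\alpha-1)^{\langle\lambda,\alpha^\vee\rangle}\in R_\lambda .$$
We call $V$ \textsl{good} if it has a good filtration, that is, a filtration whose quotients are dual Weyl modules $\nabla(\mu)$. Over a field of characteristic zero every representation is good.

\begin{main}\label{T1}
Let $V$ be a representation of $G$.
\begin{enumerate}
\item[\rm (i)] For every dominant $\lambda$, the operator $D_\lambda\pi_\lambda$ restricts to a map
$$\hat g_\lambda\colon F_\lambda\to N_\lambda .$$
Its kernel is $F_\lambda^0$, and $\hat g_\lambda\circ\rho(\Phi)=e^\lambda\hat g_\lambda$.
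\item[\rm (ii)] The maps $\hat g_\lambda$ are all surjective if and only if $V$ is good.
\item[\rm (iii)] If $V$ is good, then $N_\lambda$ is a free direct summand of $V\otimes R_\lambda$ of rank $m_\lambda$. Thus $F_\lambda/F_\lambda^0\cong R_\lambda^{m_\lambda}$, with $\rho(\Phi)$ acting as $e^\lambda$.
\end{enumerate}
\end{main}

For $V=\nabla(\lambda)$, the map $\hat g_\lambda$ is $\hat g$ up to a unit. So the conjecture on $\hat g$ is true, even over $\Zee$ and in every characteristic. Specializing the theorem at a point of $H/W$ gives the normal form:

\begin{main}\label{T2}
Let $V$ be good, let $C$ be a commutative $k$-algebra, and let $x\colon A\to C$ be a $C$-point of $H/W$. Then $V\otimes C$ has a finite filtration stable under $\rho(\Phi(x))$ whose quotients are the modules $(R_\lambda\otimes_AC)^{m_\lambda}$, one for each dominant weight $\lambda$ of $V$. On this quotient, $\rho(\Phi(x))$ acts as multiplication by $e^\lambda$.
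\end{main}

The proof gives a statement which includes the irregular elements. Let $P_\lambda$ be the parabolic subgroup attached to $\lambda$, and let $\cL_\lambda$ be the ample line bundle on $G/P_\lambda$ whose sections form $\nabla(\lambda)$. Define
$$\tG_\lambda=\{(g,y)\in G\times G/P_\lambda: gy=y\},\qquad \cA_\lambda=H^0(\tG_\lambda;\cL_\lambda).$$
Then $\cA_\lambda$ is a module over $k[G]\otimes_AR_\lambda$.

\begin{main}\label{T3}
If $V$ is good, then $V\otimes k[G]$ has a finite filtration by conjugation equivariant submodules, natural in $V$, whose quotients are the modules $\cA_\lambda\otimes_{R_\lambda}N_\lambda\cong\cA_\lambda^{m_\lambda}$. The tautological automorphism $\rho(g)$ preserves the filtration and acts on this quotient as $e^\lambda$.
\end{main}

Next let $k$ be algebraically closed, of characteristic zero or very good for $G$. Let $\fh=\operatorname{Lie}H$ and $S=k[\fh]$, and let $\Sigma\in\fg\otimes S^W$ be a Kostant section. Over the fraction field of $S$, some element of $G$, unique modulo $H$, conjugates the generic point of $\fh$ to $\Sigma$. It carries the weight projections of $V$ to projections $\pi_\nu$, which in characteristic zero are the spectral projections of $\rho_*\Sigma$. Define $F_\lambda^0\subseteq F_\lambda\subseteq V\otimes S^W$ as before, and put
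$$N_\lambda=(V\otimes S^{W_\lambda})\cap\operatorname{Im}\pi_\lambda,\qquad
\hat f_\lambda=\prod_{\alpha>0}\alpha^{\langle\lambda,\alpha^\vee\rangle}\cdot\pi_\lambda .$$

\begin{main}\label{T4}
Under these hypotheses, Theorem~\ref{T1} holds with $\rho_*\Sigma$, $S^{W_\lambda}$, $\lambda$, $\hat f_\lambda$ in place of $\rho(\Phi)$, $R_\lambda$, $e^\lambda$, $\hat g_\lambda$. In particular, the conjecture of \cite[\S6.2]{FM} is true.
\end{main}

The remaining conjecture appears in the introduction of \cite{FM}. It predicts that the pullback of $\Phi$ to $H$ is conjugate to $h\mapsto hu$, with $u$ constant.

\begin{main}\label{T5}
Let $k=\Cee$, and let $U$ be the unipotent radical of a Borel subgroup containing $H$. There are an element $u\in U$ and a morphism $\phi$ from $H$ to the adjoint group of $G$ such that $\phi(h)\Phi(\chi(h))\phi(h)^{-1}=hu$ for all $h\in H$. Such a pair exists with $\phi$ a morphism to $G$ if and only if the center of $G$ is trivial.
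\end{main}

Several earlier results are close to these. Over a field, the freeness of $N_0=(V\otimes k[G])^G$ for good $V$ is proved by Xiao and Zhu \cite{XZ}; for $\fg$ over $\Cee$ it goes back to Kostant \cite{Ko}. Under the geometric Satake equivalence, the assertions of Theorem~\ref{T4} about good $V$ correspond to parity properties of sheaves on the affine Grassmannian. These properties are classical over $\Cee$, and were proved in good characteristic by Achar and Rider \cite{AR} and Mautner and Riche \cite{MR}. We expect that this half of Theorem~\ref{T4} can also be deduced from them. Juteau \cite{Ju} showed that they fail at bad primes, whereas Theorems~\ref{T1}--\ref{T3} exclude no prime. Representations of the regular centralizer over the Steinberg section are studied, with restrictions on the characteristic, by Bezrukavnikov and Riche \cite{BR}. We know of no earlier form of the converse in Theorem~\ref{T1}(ii).

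Our argument works on all of $G$ and restricts to the section afterwards. A Frobenius splitting shows that $\nabla(\lambda)$ generates $\cA_\lambda$. This is an analogue of a theorem of Broer \cite{Br}, and the splitting is of the kind constructed by Kumar, Lauritzen and Thomsen \cite{KLT} and by He and Thomsen \cite{HT}. We then lift eigenvectors to homomorphisms out of a tilting module, as in the construction of cellular bases in \cite{AST}. The cohomology vanishing needed for the lifting is proved by induction together with the filtration itself. The modules $\cA_\lambda$ play the role that the Andersen--Jantzen sheaves play on the nilpotent cone in \cite{Ac}.

Section 1 treats regular elements and proves Theorem~\ref{T1}(i). Section 2 contains the Frobenius splitting. Theorems~\ref{T1}--\ref{T4} are proved in Section 3 and illustrated in Section 4. Section 5 proves Theorem~\ref{T5}, and Section 6 lists what is left open.

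\section{Regular elements and spectral covers}

We write $r$ for the rank of $G$, $\Lambda$ for the weight lattice, $\delta$ for half the sum of the positive roots, and $w_0$ for the longest element of $W$. Put $\lambda^*=-w_0\lambda$. Let $B=HU$ be the Borel subgroup of the \textsl{negative} roots, and let $y_\alpha$ parametrize the root subgroup of $-\alpha$. Thus $P_\lambda\supseteq B$ has Weyl group $W_\lambda$, and $\cL_\lambda=G\times^{P_\lambda}k_\lambda$. We write $\cO=k[G]$, with $G$ acting by conjugation. Unlabelled tensor products of modules are over $k$.

The ring $R_\lambda$ is a polynomial ring in $r$ variables with some of the variables inverted, and it is free over $A$ of rank $\#(W/W_\lambda)$ \cite{St2}. In particular it is regular and factorial. By a theorem of Swan \cite{Sw}, its finitely generated projective modules are free.

\subsection{Restriction to the section}

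We use the following results of \cite{St1}, valid over every algebraically closed field. The regular elements, those whose centralizer has dimension $r$, are the points where $\chi$ is smooth. Each lies in only finitely many Borel subgroups. Those in a given fiber of $\chi$ form one conjugacy class. The irregular elements have codimension three.

Let $\Greg$ be the smooth locus of $\chi$; it contains the image of $\Phi$. Let $h\in H(R)$ be the tautological point. Since $e^\nu\ne1$ for $\nu\ne0$, the powers of $h$ are dense in $H_K$, so the centralizer of $h$ in $G_K$ is $H_K$. Hence $h$ and $\Phi$ are conjugate over $\overline K$, and by Hilbert's Theorem 90 over $K$. This justifies the definition of the $\pi_\nu$.

An \textsl{equivariant module} is an $\cO$-module $\cM$ with a compatible action of $G$. We say that it has the \textsl{Hartogs property} if it is torsion free and equal to its module of sections over $\Greg$. An example is $V\otimes\cO$. The $A$-module $\Phi^*\cM$ carries an action of the centralizer $J$ of $\Phi$, a group scheme over $A$, and in particular an action of $\Phi\in J(A)$.

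\begin{lemma}\label{descent}
{\rm (i)} The functor $\Phi^*$ is exact on equivariant modules, and $\Phi^*\cM=0$ if and only if $\cM$ vanishes on $\Greg$.

{\rm (ii)} If $\cM'$ has the Hartogs property, then $\Phi^*$ identifies the equivariant homomorphisms $\cM\to\cM'$ with the $A$-linear maps $\Phi^*\cM\to\Phi^*\cM'$ commuting with $\Phi$.
\end{lemma}

\begin{proof}
The morphism $G\times H/W\to\Greg$ given by $(x,c)\mapsto x\Phi(c)x^{-1}$ is surjective, and its fibers have pure dimension $r$. Source and target are smooth over $k$, so it is flat. Hence $J$ is flat over $A$ and the morphism is a $J$-torsor. By faithfully flat descent, $\Phi^*$ is an equivalence from equivariant quasicoherent sheaves on $\Greg$ to $J$-modules. This gives (i).

In (ii), it follows that equivariant homomorphisms correspond to $J$-homomorphisms. By (i), $\Phi^*\cM'$ is torsion free over $A$. Since $J$ is flat, $J$-equivariance can therefore be tested over $K$. There $J$ is a torus in which the powers of $\Phi$ are dense.
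\end{proof}

\subsection{The partial resolutions}

The scheme $\tG_\lambda\cong G\times^{P_\lambda}P_\lambda$ is integral and smooth over $k$. Let $\eta\colon\tG_\lambda\to G$ be the projection. Define $q\colon\tG_\lambda\to H/W_\lambda=\Spec R_\lambda$ by sending $(g,xP_\lambda)$ to the image of $x^{-1}gx$ in the adjoint quotient of the Levi factor of $P_\lambda$. The following facts are standard, but we need them without any restriction on $k$.

\begin{lemma}\label{cover}
{\rm (i)} The morphism $(\eta,q)\colon\eta^{-1}(\Greg)\to\Greg\times_{H/W}H/W_\lambda$ is an isomorphism.

{\rm (ii)} The morphism $q$ is flat with Cohen--Macaulay fibers. The open set $\eta^{-1}(\Greg)$ is dense in every fiber, and its complement has codimension at least two in $\tG_\lambda$.
\end{lemma}

\begin{proof}
The morphism $\tG_\delta\to\tG_\lambda$ is surjective. So the morphism in (i) has finite fibers, and being proper it is finite. Its target is smooth over $H/W_\lambda$, hence normal, and is flat over $\Greg$. It therefore suffices to check (i) over the generic point of $G$, which is geometrically conjugate to $h$. The fixed scheme of $h$ on $G/P_\lambda$ is that of $H$, namely the reduced set $W/W_\lambda$. It maps isomorphically to the fiber of $H/W_\lambda$ over $\chi(h)$.

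For $\lambda=\delta$, the geometric fibers $G\times^BtU$ of $q$ are irreducible, and by (i) they meet $\eta^{-1}(\Greg)$. The density statement follows for $\delta$, and then for all $\lambda$ by surjectivity. By (i), the fibers of $q$ now have pure dimension $\dim G-r$. Since source and target are smooth over $k$, $q$ is flat and its fibers are Cohen--Macaulay. Finally, the complement of $\eta^{-1}(\Greg)$ is nowhere dense in each fiber and misses the generic fiber.
\end{proof}

It follows that $\cA_\lambda$ has the Hartogs property and that $\Phi^*\cA_\lambda$ is an invertible $R_\lambda$-module. We fix an isomorphism
\begin{equation}\label{PhiA}
\Phi^*\cA_\lambda\cong R_\lambda .
\end{equation}
Here $\Phi$ acts as $e^\lambda$, because $g$ acts on the fiber of $\cL_\lambda$ at a fixed point $xP_\lambda$ by $\lambda(x^{-1}gx)$. By Lemma~\ref{descent}(ii), $(V\otimes\cA_{\lambda^*})^G$ is the set of $v\in V\otimes R_{\lambda^*}$ with $e^{\lambda^*}\rho(\Phi)v=v$. Applying $w_0\colon R_{\lambda^*}\to R_\lambda$ gives
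\begin{equation}\label{Ninv}
(V\otimes\cA_{\lambda^*})^G\cong N_\lambda(V).
\end{equation}

\subsection{Poles of the spectral projections}

A height one prime $\fp$ of $R$ contains $e^\alpha-1$ for at most one positive root $\alpha$, since two such elements define a subscheme of codimension two.

\begin{lemma}\label{local}
If $\fp$ contains no $e^\alpha-1$, then $\Phi$ is conjugate to $h$ in $G(R_\fp)$. If $\fp$ contains $e^\alpha-1$, then $\Phi$ is conjugate in $G(R_\fp)$ to $hy_\alpha(c)$, with $c$ a unit.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{cover}(i), with $\lambda=\delta$, to the point $(\Phi,h)$. Since $G\to G/B$ is locally trivial, $\Phi$ is conjugate in $G(R_\fp)$ to an element $h\prod_\beta y_\beta(c_\beta)$. Conjugation by $y_\beta(b)$ adds $(e^\beta-1)b$ to $c_\beta$, and otherwise changes only coordinates of greater height. Proceeding by height, we can thus make $c_\beta=0$ whenever $e^\beta-1\notin\fp$. Suppose that $e^\alpha-1$ and the remaining coordinate $c_\alpha$ both lay in $\fp$. Then modulo $\fp$, $\Phi$ would be conjugate to an element of $H$ in the kernel of $\alpha$, contradicting regularity.
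\end{proof}

The first part of the next result contains Theorem~\ref{T1}(i).

\begin{proposition}\label{poles}
Let $\lambda$ be dominant.

{\rm (i)} If no element of $\Pi$ is $>\lambda$, then $D_\lambda\pi_\lambda$ maps $M_\Pi$ into $N_\lambda$, with kernel $M_{\Pi\smallsetminus\{\lambda\}}$.

{\rm (ii)} Suppose that all weights of $V$ are $\le\lambda$ and that $m_\lambda=1$. If $a\in K$ and $a\pi_\lambda$ preserves $V\otimes R$, then $a\in D_\lambda R$.
\end{proposition}

\begin{proof}
Let $m\in M_\Pi$, and let $W$ act on $V\otimes K$ through $K$. Then $w(\pi_\nu m)=\pi_{w\nu}m$. This identifies the kernel and shows that $D_\lambda\pi_\lambda m$ is fixed by $W_\lambda$. For (i) it remains to show that this vector has no pole at any height one prime $\fp$. Part (ii) can also be checked at each $\fp$.

By Lemma~\ref{local}, both statements are clear unless $\fp$ contains some $\epsilon=e^\alpha-1$. In that case, after a conjugation in $G(R_\fp)$, we may assume that
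$$\Phi=hy_\alpha(c)=y_\alpha(z)\,h\,y_\alpha(-z),\qquad z=c/\epsilon .$$
Thus $\pi_\nu$ is the conjugate by $y_\alpha(z)$ of the projection onto the weight space $V_\nu$. Put $n=\langle\lambda,\alpha^\vee\rangle$, so that $D_\lambda$ is a unit multiple of $\epsilon^n$ in $R_\fp$.

If $\lambda-i\alpha\in W\cdot\Pi$, then $0\le i\le n$. For otherwise this weight or its reflection in $\alpha$ is $>\lambda$, and so is its dominant conjugate. The projection of $V$ onto $V'=\bigoplus_{i\in\Zee}V_{\lambda-i\alpha}$ commutes with $y_\alpha(z)$. Hence
$$m'=\sum_{i=0}^n\pi_{\lambda-i\alpha}m\ \in\ V'\otimes R_\fp .$$
Let $u$ be an indeterminate, let $t=1+\epsilon u$, and let $d$ be the operator acting on $V_{\lambda-i\alpha}$ by $t^{n-i}$. On $V'\otimes K[[u]]$ we have
$$y_\alpha(z)\,d\,y_\alpha(-z)=y_\alpha(z-z/t)\,d=y_\alpha(cu/t)\,d ,$$
and the right side preserves $V'\otimes R_\fp[[u]]$. Applying it to $m'$ gives
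$$\sum_{i=0}^n(1+\epsilon u)^{n-i}\pi_{\lambda-i\alpha}m\ \in\ V'\otimes R_\fp[[u]].$$
The coefficient of $u^n$ is $\epsilon^n\pi_\lambda m$. This proves (i).

For (ii), let $v$ be a basis of $V_\lambda$. Then $\pi_\lambda v=y_\alpha(z)v$. Since $v$ is a highest weight vector, the component of this vector in $V_{\lambda-n\alpha}$ is $z^n$ times a basis vector. Hence $a\in\epsilon^nR_\fp$.
\end{proof}

\begin{remark}\label{compare}
Under the hypotheses of (ii), $N_\lambda$ is a reflexive $R_\lambda$-module of rank one. So is the module of $A$-linear maps $V\otimes A\to R_\lambda$ which intertwine $\rho(\Phi)$ and $e^\lambda$. Both are therefore free. By (ii), $\hat g_\lambda$ is divisible by no nonunit, so it generates the second module. The map $\hat g$ of \cite{FM} is given by a row of an invertible matrix, and hence agrees with $\hat g_\lambda$ up to a unit.
\end{remark}

\section{Line bundles on the partial resolutions}

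\subsection{A Frobenius splitting}

In this subsection $k$ is algebraically closed of characteristic $p>0$. We recall the following from \cite[Chapter 1]{BK}. A smooth variety $Y$ has a trace map $\tau_Y\colon F_*\omega_Y^{1-p}\to\cO_Y$. In local coordinates it sends $\prod x_i^{a_i}(dx)^{1-p}$ to $\prod x_i^{(a_i+1)/p-1}$ if these exponents are all integers, and to $0$ otherwise. A section $\sigma$ of $\omega_Y^{1-p}$ with $\tau_Y(\sigma)=1$ defines a splitting. If $\sigma$ is divisible by $s^{p-1}$, the splitting is compatible with the zero scheme of $s$. Irreducible components and intersections of compatibly split subschemes are compatibly split. So are their images under a proper morphism $Y\to Y'$ which pushes $\cO_Y$ forward to $\cO_{Y'}$.

\begin{proposition}\label{split}
The variety $G\times G/P_\lambda$ is split compatibly with $\tG_\lambda$.
\end{proposition}

\begin{proof}
Let $Y=G\times G/B$. We trivialize $\omega_G$, so that $\omega_Y^{-1}$ is the pullback of $\cL_{2\delta}$. Let $s_0$ be a nonzero $G$-invariant section of $\cL_\delta\boxtimes\cL_\delta$ on $G/B\times G/B$. Its zero set is the complement of the open orbit. Pulling back by $(g,y)\mapsto(y,gy)$ gives a section $s$ of $\omega_Y^{-1}$.

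Let $\St=\nabla((p-1)\delta)$ be the Steinberg module. By \cite[Theorem 2.3.1]{BK}, the formula $\langle v,v'\rangle=\tau_{G/B}(vv')^p$ defines a nondegenerate invariant form on $\St$. The invariant element $s_0^{p-1}$ of $\St\otimes\St$ is, after rescaling $s_0$, equal to $\sum v_i\otimes v_i^*$ for dual bases $v_i$ and $v_i^*$. Thus $s^{p-1}(g,\cdot)=\sum v_i\cdot g^{-1}v_i^*$. Since the trace on a product is the product of the traces, for $f\in\cO$ we get
$$\tau_Y(fs^{p-1})=\tau_G(f\theta),\qquad\text{where }\theta(g)=\operatorname{tr}(g^{-1}|\St).$$

The functions $\tau_G(f\theta)$ form an ideal of $\cO$. Suppose that they all vanish at a point $g$. By the local formula, $\theta$ then lies in the ideal generated by the $p$-th powers of local coordinates at $g$. In other words, $\theta$ vanishes on the coset $gG_1$ of the Frobenius kernel. This is impossible: $\St$ is irreducible under $G_1$ \cite[II.3.18]{Ja}, so the distributions on $G_1$ map onto $\operatorname{End}\St$. Hence $fs^{p-1}$ defines a splitting of $Y$ for some $f$.

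For $w\in W$, let
$$Y_w=\{(g,xB): x^{-1}gx\in\overline{BwB}\}\cong G\times^B\overline{BwB}.$$
This subvariety is irreducible of codimension $\ell(w_0)-\ell(w)$. The $Y_w$ of codimension one are the components of the zero set of $s$, so they are compatibly split. If the codimension is at least two, then $w$ is covered in the Bruhat order by two distinct elements $w'$ and $w''$, and $Y_w$ is a component of $Y_{w'}\cap Y_{w''}$. By descending induction, all the $Y_w$ are compatibly split. For $w$ the longest element of $W_\lambda$, the image of $Y_w$ in $G\times G/P_\lambda$ is $\tG_\lambda$.
\end{proof}

\subsection{Generation and flatness}

Now let $k$ again be any field or $\Zee$.

\begin{proposition}\label{generate}
We have $H^i(\tG_\lambda;\cL_\lambda)=0$ for $i>0$, and the restriction map $\res_\lambda\colon\nabla(\lambda)\otimes\cO\to\cA_\lambda$ is surjective.
\end{proposition}

\begin{proof}
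Let $\cI$ be the ideal sheaf of $\tG_\lambda$ in $G\times G/P_\lambda$. It suffices to show that $\cL_\lambda$ and $\cI\otimes\cL_\lambda$ have no higher cohomology on this product. Over an algebraically closed field of characteristic $p$, Proposition~\ref{split} embeds their cohomology in that of $\cL_\lambda^{p^n}$ and $\cI\otimes\cL_\lambda^{p^n}$. For large $n$, Serre vanishing applies.

Over $\Zee$, both sheaves are flat. So each higher cohomology group $E$ satisfies $E=pE$ for all primes $p$. As $E$ is finitely generated over $\Zee[G]$, and every maximal ideal of this ring contains a prime number, $E=0$. All other fields follow by flat base change.
\end{proof}

\begin{corollary}\label{flat}
The module $\cA_\lambda$ is flat over $R_\lambda$. If $N$ is a finitely generated $R_\lambda$-module, then no nonzero element of $\cA_\lambda\otimes_{R_\lambda}N$ vanishes on $\Greg$.
\end{corollary}

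\begin{proof}
Take a finite projective resolution $P_\bullet$ of $N$. Since $q$ is flat, $\cL_\lambda\otimes q^*P_\bullet$ is a finite resolution of $\cL_\lambda\otimes q^*N$ by sheaves without higher cohomology. It therefore stays exact on global sections. This proves flatness, and shows that
$$\cA_\lambda\otimes_{R_\lambda}N=H^0(\tG_\lambda;\cL_\lambda\otimes q^*N).$$
Every associated point of $q^*N$ is an associated point of a fiber of $q$. By Lemma~\ref{cover}(ii), it lies over $\Greg$.
\end{proof}

\section{Good filtrations and the proof of the main theorem}

\subsection{Acyclic modules}

Call a $G$-module $\cM$ \textsl{acyclic} if $H^i(G;V\otimes\cM)=0$ for all $i>0$ and all good $V$. This property passes to extensions, direct summands, cokernels of injections and filtered colimits. We need four standard results, due chiefly to Donkin, Koppinen, Mathieu and Ringel. See \cite[II.4.13--4.21 and Chapters II.B, II.E]{Ja}, which covers both fields and $\Zee$.
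\begin{enumerate}
\item[(a)] A representation is good if and only if it is acyclic.
\item[(b)] A tensor product of good representations is good.
\item[(c)] As a $G\times G$-module, $k[G]$ has an exhaustive increasing filtration with quotients $\nabla(\mu)\boxtimes\nabla(\mu^*)$. Hence $V\otimes\cO$ is acyclic for good $V$.
\item[(d)] For each dominant $\lambda$ there is a tilting module $T$ whose weights are $\le\lambda$ and in which $\lambda$ has multiplicity one. It admits surjections $T\to\nabla(\lambda)$ and $T^*\to\nabla(\lambda^*)$ with good kernels.
\end{enumerate}
Let $\cK_\lambda$ denote the kernel of $\res_\lambda$.

\subsection{Extending the filtration over the group}

Define the \textsl{height} of $\lambda$ to be $\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle$. List the dominant weights as $\lambda_1,\lambda_2,\dots$ in order of nondecreasing height. Put $M_i=M_{\{\lambda_1,\dots,\lambda_i\}}$, which contains $F_{\lambda_i}$, and put
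$$Q_i(x)=\prod_{j\le i}\ \prod_{\nu\in W\cdot\lambda_j}(x-e^\nu)\in A[x].$$
Let $g\in G(\cO)$ be the tautological point, and let $\cM_i(V)$ be the kernel of the equivariant endomorphism $Q_i(\rho(g))$ of $V\otimes\cO$. The quotient of $V\otimes\cO$ by $\cM_i(V)$ is torsion free, and $\Phi^*\cM_i(V)=M_i$ by Lemma~\ref{descent}(i). In particular $\cM_i(V)=V\otimes\cO$ for large $i$.

Let $\lambda=\lambda_i$, and let $G$ act trivially on $N_\lambda$. By flatness, $\cA_\lambda\otimes_{R_\lambda}N_\lambda$ is the kernel of an endomorphism of a sum of copies of $\cA_\lambda$, so it has the Hartogs property. By \eqref{PhiA}, Proposition~\ref{poles}(i) and Lemma~\ref{descent}(ii), the map $D_\lambda\pi_\lambda\colon M_i\to N_\lambda$ comes from a unique equivariant homomorphism $\gamma_i$. We obtain a sequence, natural in $V$,
\begin{equation}\label{seq}
0\to\cM_{i-1}(V)\to\cM_i(V)\xrightarrow{\ \gamma_i\ }\cA_\lambda\otimes_{R_\lambda}N_\lambda(V).
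\end{equation}
By uniqueness, $\gamma_i$ kills $\cM_{i-1}(V)$ and $\gamma_i\circ\rho(g)=e^\lambda\gamma_i$. The homology in the middle is torsion free and is killed by $\Phi^*$. So \eqref{seq} is exact.

\subsection{Lifting eigenvectors}

\begin{lemma}\label{lift}
Let $\lambda=\lambda_i$, and suppose that $\cK_{\lambda^*}$ is acyclic. Then $\hat g_\lambda$ and $\gamma_i$ are surjective for every good $V$.
\end{lemma}

\begin{proof}
Take $T$ as in (d). Proposition~\ref{generate} gives surjections
$$\varphi\colon T\otimes\cO\to\cA_\lambda,\qquad\varphi'\colon T^*\otimes\cO\to\cA_{\lambda^*}.$$
The kernel of $\varphi'$ is acyclic, by (c), (d) and the hypothesis. Let $f=\Phi^*\varphi\colon T\otimes A\to R_\lambda$, and extend $f$ to a linear form on $T\otimes K$. View $\varphi'$ as an element of $(T\otimes\cA_{\lambda^*})^G$, and let $\xi\in N_\lambda(T)$ correspond to it under \eqref{Ninv}. Then $f$ is surjective, and the coordinates of $\xi$ generate the unit ideal of $R_\lambda$.

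The $e^\lambda$-eigenspace of $\Phi$ in $T\otimes K$ is the line spanned by $\xi$, and $f$ kills the other eigenspaces. Hence $f(\xi)\ne0$ and
$$f(\xi)\,\pi_\lambda m=f(m)\,\xi\qquad(m\in T\otimes K).$$
By Proposition~\ref{poles}(ii), $D_\lambda$ divides $f(\xi)$. Applying Proposition~\ref{poles}(i) to an $m\in T\otimes A$ with $f(m)=1$, we see that $f(\xi)$ divides $D_\lambda$. After multiplying $\varphi$ by a unit of $R_\lambda$, we therefore have $D_\lambda\pi_\lambda m=f(m)\xi$.

Now let $v\in N_\lambda(V)$. Since $V$ is good and the kernel of $\varphi'$ is acyclic, the map
$$(V\otimes T^*\otimes\cO)^G\to(V\otimes\cA_{\lambda^*})^G=N_\lambda(V)$$
is surjective. A preimage of $v$ is an equivariant homomorphism $\Psi\colon T\otimes\cO\to V\otimes\cO$ such that $\psi=\Phi^*\Psi$ sends $\xi$ to $v$. The map $\psi$ commutes with $\Phi$, hence with all the $\pi_\nu$. So it takes $T\otimes A$ into $F_\lambda$, and
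$$\hat g_\lambda(\psi(m))=f(m)\,v .$$
As $f$ is surjective, $v$ lies in the image of $\hat g_\lambda$.

By Lemma~\ref{descent}(ii), $Q_i(\rho(g))\circ\Psi=0$ and $\gamma_i\circ\Psi=\varphi\otimes v$. As $\varphi$ is surjective, the image of $\gamma_i$ contains $\cA_\lambda\otimes v$.
\end{proof}

\begin{proposition}\label{acyclic}
For every dominant $\lambda$, the module $\cK_\lambda$ is acyclic. So is $\cA_\lambda\otimes_{R_\lambda}N$, for every finitely generated $R_\lambda$-module $N$.
\end{proposition}

\begin{proof}
For a given $\lambda$, the first statement implies the second. Indeed, $\cA_\lambda$ is then acyclic by Proposition~\ref{generate} and (c). By flatness, a finite projective resolution of $N$ gives a finite resolution of $\cA_\lambda\otimes_{R_\lambda}N$ by acyclic modules.

We prove the first statement by induction on the height. Let $\lambda_1,\dots,\lambda_j$ be the dominant weights of height less than that of $\lambda$, and let $V=\nabla(\lambda)$. The linear form $\Phi^*\res_\lambda$ is nonzero on the $e^\lambda$-eigenline and kills the other eigenspaces. Hence $\Phi^*\cK_\lambda=M_j$. The submodules $\cK_\lambda$ and $\cM_j(V)$ of $V\otimes\cO$ thus agree over $\Greg$. Both have torsion free quotient, so they are equal.

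Since $\mu^*$ has the same height as $\mu$, the inductive hypothesis and Lemma~\ref{lift} show that $\gamma_1,\dots,\gamma_j$ are surjective. By \eqref{seq}, $\cK_\lambda$ has a filtration with quotients $\cA_{\lambda_i}\otimes_{R_{\lambda_i}}N_{\lambda_i}$, $i\le j$. These are acyclic by induction.
\end{proof}

\subsection{The case of a good representation}

Let $V$ be good. By Lemma~\ref{lift} and Proposition~\ref{acyclic}, all the maps $\hat g_\lambda$ and $\gamma_i$ are surjective.

To prove Theorem~\ref{T1}(iii), identify $R_{\lambda^*}$ with $R_\lambda$ by $w_0$. For a finitely generated $R_\lambda$-module $N$, put
$$\Gamma(N)=(V\otimes\cA_{\lambda^*}\otimes_{R_\lambda}N)^G .$$
This functor is exact, by Corollary~\ref{flat} and Proposition~\ref{acyclic}. Since $\Gamma(R_\lambda)=N_\lambda$, it follows that $\Gamma(N)=N_\lambda\otimes_{R_\lambda}N$. An element in the kernel of $\Phi^*\colon\Gamma(N)\to V\otimes N$ vanishes on $\Greg$, and so is zero by Corollary~\ref{flat}. Thus the inclusion $N_\lambda\subseteq V\otimes R_\lambda$ remains injective after tensoring with any $N$. Its cokernel is therefore projective, and $N_\lambda$ is a direct summand. It is free by Swan's theorem, and its rank, computed over $K$, is $m_\lambda$.

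Theorem~\ref{T3} now follows from \eqref{seq}. The quotients $M_i/M_{i-1}\cong N_{\lambda_i}$ are free over $A$, so the filtration $\{M_i\}$ survives every base change $A\to C$. This proves Theorem~\ref{T2}.

\subsection{The converse}

Let $A'$ be obtained from $A$ by inverting the elements which take the value $1$ at $\chi(1)$. The following completes the proof of Theorem~\ref{T1}. It also shows that the criterion need only be tested near the unipotent class.

\begin{proposition}\label{converse}
If every $\hat g_\lambda$ becomes surjective after tensoring with $A'$, then $V$ is good.
\end{proposition}

\begin{proof}
The coaction embeds $V$, as a $k$-direct summand, in a sum of copies of the regular representation. By (c), $V$ thus embeds in a good representation with $k$-free cokernel. Repeating this gives an exact sequence $0\to V\to V'\to V''$ with $V'$ and $V''$ good.

We tensor all $A$-modules below with $A'$. This preserves acyclicity and the conclusions of Corollary~\ref{flat}. Let $\lambda=\lambda_i$. Write $\cC_i$ for the cokernel of $\cM_i(V')\to\cM_i(V'')$, and $C_i$ for that of $N_\lambda(V')\to N_\lambda(V'')$. The functors $\cM_i$ and $N_\lambda$ are left exact, $\cA_\lambda$ is flat over $R_\lambda$, and $\gamma_i$ is surjective for $V'$ and $V''$. So the snake lemma gives an exact sequence
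$$\cM_i(V)\xrightarrow{\gamma_i}\cA_\lambda\otimes_{R_\lambda}N_\lambda(V)\to\cC_{i-1}\to\cC_i\to\cA_\lambda\otimes_{R_\lambda}C_i\to0 .$$

We claim that $\gamma_i$ is surjective and that no nonzero element of $\cC_i$ vanishes on $\Greg$. Assume the second statement for $i-1$; it is trivial for $\cC_0=0$. By hypothesis, $\Phi^*\gamma_i$ is surjective. So the cokernel of $\gamma_i$ vanishes on $\Greg$, by Lemma~\ref{descent}(i). It embeds in $\cC_{i-1}$, and hence is zero. Then $\cC_i$ is an extension of $\cA_\lambda\otimes_{R_\lambda}C_i$ by $\cC_{i-1}$, and Corollary~\ref{flat} completes the induction.

By \eqref{seq} and Proposition~\ref{acyclic}, $V\otimes\cO\otimes_AA'$ is acyclic. Evaluation at $1\in G$ exhibits $V$ as a direct summand of this $G$-module. Hence $V$ is good, by (a).
\end{proof}

\subsection{The Kostant section}

We now prove Theorem~\ref{T4}. We use two properties of $\Sigma$; see \cite{Ko}, and \cite[\S3]{Ri} for positive characteristic. First, the morphism $G\times\fh/W\to\fg$ given by $(x,c)\mapsto\Ad(x)\Sigma(c)$ is smooth, and its image is the set of regular elements. Second, there is a cocharacter $\zeta$ of $G$ such that $\Sigma(t^2y)=t^2\Ad(\zeta(t))\Sigma(y)$ for $y\in\fh$ and $t\in k^*$.

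By the second property, $\pi_\nu(t^2y)=\zeta(t)\pi_\nu(y)\zeta(t)^{-1}$. So the finitely generated $S^W$-modules $F_\lambda$, $F_\lambda^0$, $N_\lambda$ and $\hat f_\lambda(F_\lambda)$ are stable under the resulting action of $k^*$. The locus in $\fh/W$ where one of the asserted inclusions or equalities fails, or where $N_\lambda$ fails to be a direct summand, is closed and $k^*$-stable. If it is nonempty, it contains the origin. Moreover, a graded projective $S^{W_\lambda}$-module is free. It is therefore enough to identify the completion at the origin with the completion at $\chi(1)$ of the situation for $G$. Theorem~\ref{T1} and Proposition~\ref{converse} then give the result.

In our characteristics, $G$ has a representation $\rho_0$ whose trace form is nondegenerate on $\fg$ \cite[I.5.3]{SS}. Following Bardsley and Richardson \cite{BaR}, project $\rho_0(g)-1$ orthogonally onto $\fg$. This defines an equivariant morphism $L\colon G\to\fg$ with $L(1)=0$ and $dL_1=\operatorname{Id}$.

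The morphism $L$ maps $H$ to $\fh$, and induces a $W$-equivariant isomorphism of completions $\widehat S\cong\widehat R$. Taking invariants identifies the completions of $S^W$ and $A$, and those of $S^{W_\lambda}$ and $R_\lambda$. Furthermore $\alpha$ corresponds to a unit multiple of $e^\alpha-1$, since each of them generates the ideal of the fixed scheme of the reflection in $\alpha$.

By $H$-equivariance, $L$ maps $U$ into $\operatorname{Lie}U$ and preserves the coordinates of the simple roots. So it takes regular unipotent elements to regular nilpotent elements. By the first property of $\Sigma$ and Hensel's lemma, $L(\Phi)=\Ad(x)\Sigma(c)$ for some $x\in G(\widehat A)$ and $c\in(\fh/W)(\widehat A)$. An element of $G(K)$ which conjugates $h$ to $\Phi$ also conjugates $L(h)$ to $L(\Phi)$. It follows that $c$ is the identification just made, and that $\rho(x)$ carries the projections $\pi_\nu$ for $\Sigma$ to those for $\Phi$. The modules $F_\lambda$, $F_\lambda^0$ and $N_\lambda$ are kernels of linear maps built from these projections, so their formation commutes with completion. Thus $\rho(x)$ identifies their completions, and takes $\hat f_\lambda$ to a unit multiple of $\hat g_\lambda$. \qed

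\section{Examples}

\subsection*{Minuscule and quasiminuscule weights}

If $\lambda$ is minuscule, Theorem~\ref{T3} says that $\nabla(\lambda)\otimes\cO\cong\cA_\lambda$. So the isomorphism of \cite{FM} is defined over $\Zee$ and extends over the whole group. If $\lambda$ is the highest short root, we get an exact sequence, again over $\Zee$,
$$0\to A^{m_0}\to\nabla(\lambda)\otimes A\to R_\lambda\to0 .$$

\subsection*{Regular unipotent elements}

Take $k=C=\Zee$ and $x=\chi(1)$ in Theorem~\ref{T2}, so that $u=\Phi(x)$ is regular unipotent. The ring $R_\lambda\otimes_A\Zee$ is the Grothendieck ring $K^0(G/P_\lambda)$ of the complex flag variety \cite{Pi}, and $e^\lambda$ is the class of $\cL_\lambda$. Hence for every dominant $\lambda$ there is a surjection of lattices
$$\nabla(\lambda)\to K^0(G/P_\lambda)$$
which takes the action of $u$ to tensor product with $\cL_\lambda$. Its kernel is filtered by the lattices $K^0(G/P_\mu)^{m_\mu}$, $\mu<\lambda$.

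\subsection*{The group $SL_2$ in characteristic $p$}

Here $R=k[t^{\pm1}]$ and $A=k[t+t^{-1}]$, and we take $\Phi$ to be the companion matrix. Let $E$ be the standard representation and $E'$ its Frobenius twist. Then $E\otimes A\cong R$ and $E'\otimes A\cong A[t^p]$. By Remark~\ref{compare}, the map $\hat g_p$ for $E'$ is the inclusion of $A[t^p]$ in $R$. It is not surjective, since $t^p=1$ in $R/(t+t^{-1}-2)=k[t]/(t-1)^2$. Thus $\hat g$ need not be surjective for an irreducible representation in characteristic $p$.

For $V=E\otimes E'$, the map $\hat g_{p+1}$ is the multiplication $R\otimes_AA[t^p]\to R$, which is surjective. If $p$ is odd, however, $V$ is irreducible of dimension $4<p+2$, and so is not good. Therefore $\hat g_{p-1}$ is not surjective. The criterion of Theorem~\ref{T1}(ii) cannot be reduced to the highest weight.

\section{Triangular forms of the Steinberg section}

In this section $k=\Cee$, and we prove Theorem~\ref{T5}. All sections of $\chi$ are conjugate \cite{FM2}, so we may use Steinberg's. Since $\Phi$ is $W$-invariant, we may also take $U$ as in Section 1. Let $\alpha_i$ and $\varpi_i$ be the simple roots and fundamental weights, and put $c_{ij}=\langle\alpha_i,\alpha_j^\vee\rangle$.

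\subsection{An explicit form}

Let $\iota_i\colon SL_2\to G$ correspond to $\alpha_i$, and put
$$x_i(a)=\iota_i\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad
y_i(a)=\iota_i\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad
s_i=\iota_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The image of $\Phi$ is the set $Z$ of products $x_1(a_1)s_1\cdots x_r(a_r)s_r$. If $U^+$ is opposite to $U$, conjugation gives an isomorphism $U^+\times Z\to U^+s_1\cdots s_rU^+$; see \cite[8.9]{St1} and \cite{HL}.

Write $t_i=e^{\varpi_i}$, and define $b\in B(R)$ by
$$b=\prod_{i=1}^r\iota_i\begin{pmatrix}t_i&0\\1&t_i^{-1}\end{pmatrix}=h\prod_{i=1}^ry_i(e^{\kappa_i}),\qquad\kappa_i=\varpi_i+\sum_{j>i}c_{ij}\varpi_j .$$
The $i$-th factor of the first product equals $x_i(t_i)s_ix_i(t_i^{-1})$. So $b$ takes values in $U^+s_1\cdots s_rU^+$. As $\chi(b)=\chi(h)$, it is conjugate to $\Phi$ under $U^+(R)$. The $R$-point of the adjoint torus on which each $\alpha_i$ has the value $e^{\kappa_i}$ conjugates $b$ to $hy_1(1)\cdots y_r(1)$. This proves the existence statements of Theorem~\ref{T5}.

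\subsection{The obstruction}

Suppose that $\phi b\phi^{-1}=hu$, with $\phi\in G(R)$ and $u\in U(\Cee)$. Both $b$ and $hu$ are conjugate to $h$ under $U(K)$, so $\phi\in B(R)$. Let $\tau\in H(R)$ be its torus part. There is an endomorphism $\psi$ of $\Lambda$ such that $\nu(\tau)$ is a nonzero constant times $e^{\psi(\nu)}$ for every $\nu\in\Lambda$.

Over the kernel of $\alpha_i$, conjugation by $\phi$ multiplies the $y_i$-coordinate by $\alpha_i(\tau)^{-1}$. So the character $\kappa_i-\psi(\alpha_i)$ is constant on this kernel. In other words,
$$\kappa_i-\psi(\alpha_i)=n_i\alpha_i\qquad\text{for some }n_i\in\Zee .$$

Let $i<j$ be adjacent in the Dynkin diagram. There is a homomorphism from $B$ to the upper triangular $3\times3$ matrices with
$$h\mapsto\operatorname{diag}(e^{-\alpha_i},1,e^{\alpha_j}),\qquad y_i(a)\mapsto1+aE_{12},\qquad y_j(a)\mapsto1+aE_{23},$$
which kills the other $y_l$. Restrict to the kernel of $\alpha_i+\alpha_j$, and put $x=e^{\alpha_j}=e^{-\alpha_i}$ there. For an upper triangular matrix $m$ with $m_{11}=m_{33}$, the adjugate of $m-m_{11}$ is $\Delta(m)E_{13}$, where
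$$\Delta(m)=m_{12}m_{23}-m_{13}(m_{22}-m_{11}).$$
Thus conjugation by $\phi$ multiplies $\Delta$ by $(\alpha_i+\alpha_j)(\tau)^{-1}$. Now $\Delta(b)=x^2e^{\kappa_i+\kappa_j}$, while $\Delta(hu)$ is a linear combination of $x$ and $x^2$ with constant coefficients. Hence $x^{2-n_i+n_j}$ is such a combination, and $n_i-n_j\in\{0,1\}$.

Define an endomorphism $\psi'$ of $\Lambda$ by $\psi'(\varpi_j)=\psi(\varpi_j)+n_j\varpi_j$. Then
$$\psi'(\alpha_i)=\varpi_i+\sum_{j>i}c_{ij}(1+n_j-n_i)\varpi_j+\sum_{j<i}c_{ij}(n_j-n_i)\varpi_j .$$
In the matrix of coefficients, the diagonal entries are $1$, and the other nonzero entries belong to edges of the Dynkin diagram. For each edge, one of the two corresponding entries vanishes. Since the diagram is a tree, the determinant is $1$. But this determinant is also $\det\psi'\cdot\det(c_{ij})$. So $\det(c_{ij})=1$, which means that the center of $G$ is trivial. \qed

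\section{Further questions}

Three matters are not settled here. First, Theorem~\ref{T1} gives the diagonal blocks of $\rho(\Phi)$, but no closed formula for the extension classes between them, such as the one found in \cite[\S5]{FM} for the adjoint representation of a simply laced Lie algebra. Second, Theorem~\ref{T4} excludes the primes which are not very good. Third, in the language of \cite{FM} we have treated bundles over the nodal and cuspidal cubics. It would be interesting to know whether the analogue of Theorem~\ref{T1} for a smooth elliptic curve holds in every characteristic, in particular for a supersingular curve at a bad prime.

\end{document}
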